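\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\Large\bf Wave breaking and cusp formation\\ in the defocusing Majda--McLaughlin--Tabak model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

\noindent We prove that smooth solutions of the defocusing Majda--McLaughlin--Tabak model can become singular in finite time. The result concerns the periodic model with nonlinearity exponent $\beta=2$ and any dispersion exponent $0<\alpha<2/3$, including the deep-water value $\alpha=1/2$. The singularity is a breaking wave: the field $|D|^{1/2}\psi$ stays bounded, its slope diverges like $(T-t)^{-1}$, and its limit at time $T$ has H\"older exponent exactly $1/3$. The $H^s$ norm of $\psi$ grows like $(T-t)^{2-3s/2}$ for every $s\geq3/2$. This behavior occurs for an open set of smooth data that is dense in $H^s$ for all $s<4/3$. Although the leading part of the equation is nonlocal, a cancellation reduces the quadratic self-interaction of right-moving waves to that of the Burgers equation. The remaining interactions are controlled scale by scale.

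\section{Introduction}

A cascade that carries energy to arbitrarily short waves in a finite time leaves a singularity in the wave field. For focusing nonlinearities this is a familiar event, since a negative potential energy pays for the growth of gradients. For defocusing nonlinearities every term of the Hamiltonian is positive, and it is much harder to tell whether a smooth wave can become singular. This work answers that question affirmatively within one of the standard families of models of wave turbulence.

\subsection{The Majda--McLaughlin--Tabak model}

The Majda--McLaughlin--Tabak (MMT) equations are
\begin{equation}\label{MMT}
i\p_t\psi=|D|^\alpha\psi\pm|D|^{\beta/4}\Big(\big||D|^{\beta/4}\psi\big|^2\,|D|^{\beta/4}\psi\Big),
\qquad x\in\T=\R/2\pi\mathbb Z,
\end{equation}
where $D=-i\p_x$. They conserve the wave action and the Hamiltonian,
\[
\mathcal N=\int|\psi|^2dx,\qquad
\mathcal H=\int\Big(\big||D|^{\alpha/2}\psi\big|^2\pm\frac12\big||D|^{\beta/4}\psi\big|^4\Big)dx .
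\]
The upper sign gives the defocusing model, and it is the only one studied here.

The family was introduced in Ref.~\cite{MMT} to test the predictions of weak turbulence theory numerically; see Ref.~\cite{ZDP} for a review. Most studies take $\alpha=1/2$, the dispersion of gravity waves on deep water, and treat $\beta$ as a free parameter. The Cauchy problem has recently been investigated on the line \cite{PPW1} and on the circle \cite{PPW2}, and the kinetic description of the quasilinear model in Ref.~\cite{Lu}.

\subsection{Collapses}

From a numerical perspective, collapses are well documented for the focusing sign \cite{CMMT,ZGPD,RB}. For the defocusing sign the evidence is mixed. The coherent structures reported there are quasisolitons and radiating pulses \cite{ZGPD,RNZ}, and the defocusing model simulated in Ref.~\cite{CDO} is used as an example of turbulence without breaking or cusps. On the other hand, Pushkarev and Zakharov \cite{PZ} observed ``weak collapses'' in the defocusing model with $\alpha=1/2$ and $\beta=3$, and compared them with the whitecaps of ocean waves.

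These observations raise the question of whether the defocusing model with deep-water dispersion has true singularities. We are not aware of a published proof for any value of $\beta$. We give one for $\beta=2$, the value at which the nonlinearity carries exactly one derivative.

\subsection{Wave breaking}

By wave breaking we mean that a field remains bounded while its slope becomes infinite. For hyperbolic systems this is classically proved with Riemann invariants \cite{Lax}. It is also known for the Burgers equation perturbed by linear nonlocal terms of lower order \cite{CCG,Hur,SW,Yang,OP}. The closest work to ours is that of Oh and Pasqualotto \cite{OP}, who treat linear perturbations of any order below one and obtain stable blow-up below order $2/3$. The same threshold appears here, for the same scaling reason. Their proof, like those of Refs.~\cite{Yang,CGM,BSV}, rests on the self-similar structure of the Burgers singularity.

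Equation \eqref{MMT} is not of this type. It has two families of waves, and its nonlocality lies in the leading nonlinear term, so it has no evident characteristics or Riemann invariants.

\section{Main results}

\subsection{Results on blow-up and cusp formation}

\begin{theorem}\label{main}
Consider the defocusing equation \eqref{MMT} with $\beta=2$ and $0<\alpha<2/3$, and let $\delta>0$. There is an open subset $\mathcal U$ of $C^\infty(\T)$, dense in $H^s(\T)$ for every $s<4/3$, with the following property. For $\psi(0)\in\mathcal U$, the smooth solution has a finite lifespan $T\in(0,\delta)$, and, with $u=|D|^{1/2}\psi$:
\begin{enumerate}
\item[(i)] $|u|$ stays between two positive constants on $[0,T)\times\T$, while
\[
\lim_{t\to T}\,(T-t)\min_x\p_x|u(t,x)|^2=-\frac1{\sqrt3}.
\]
\item[(ii)] For every $s\geq3/2$ there is a constant $C$ such that, for $0\leq t<T$,
\[
C^{-1}(T-t)^{2-3s/2}\leq\|\psi(t)\|_{\dot H^s}\leq C\,(T-t)^{2-3s/2}.
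\]
\item[(iii)] $u(t)$ stays bounded in $C^{1/3}(\T)$ and converges uniformly as $t\to T$. The limit belongs to no $C^\theta(\T)$ with $\theta>1/3$.
\end{enumerate}
\end{theorem}

For $\alpha=1/2$ the scale-invariant Sobolev exponent is $5/4<4/3$. Hence data that are arbitrarily small in a subcritical norm can break in an arbitrarily short time. The rates in (ii) are those of a spectrum $|\hat\psi_n|^2\sim|n|^{-11/3}$ whose front advances like $(T-t)^{-3/2}$.

\subsection{The mechanism}

Near a nonzero state, small waves of $u$ travel with velocities $\pm\sqrt3|u|^2$. In a right-moving wave, the phase is $\sqrt3$ times the Hilbert transform of $\log|u|$. Section~\ref{sec:transport} shows that the nonlocal quadratic terms cancel for such a wave, so that its slope obeys the Burgers law up to small errors. Section~\ref{sec:cascade} lets the wave steepen by a large fixed factor, magnifies the steepest region, and repeats. The errors decrease from one step to the next, and the durations of the steps are summable.

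\section{The model as a pair of transport equations}\label{sec:transport}

The mean of $\psi$ is constant and does not affect the other modes. Thus \eqref{MMT} with $\beta=2$ is equivalent to the case $\Lambda=1$, with zero mean, of
\begin{equation}\label{eq}
i\p_tu=\nu|D|^\alpha u+|D|(|u|^2u),\qquad x\in\T_\Lambda=\R/2\pi\Lambda\mathbb Z,\qquad\nu=\Lambda^{\alpha-1}.
\end{equation}
If $u$ solves \eqref{eq}, then $u(t_1+\ell t,x_1+\ell x)$ solves it with $\Lambda/\ell$ in place of $\Lambda$. We always take $\Lambda\geq1$.

We write $\|\cdot\|_p$ for the $L^p$ norm and $\|f\|_{H^m}^2=\sum_{j\leq m}\|\p_x^jf\|_2^2$. The usual Sobolev, product and interpolation inequalities hold uniformly in $\Lambda$. The Hilbert transform $\HH$ has symbol $-i\,\mathrm{sgn}\,\xi$, so that $|D|=\HH\p_x$. For $f=\sum_\xi\hat f(\xi)e^{i\xi x}$ we have, again uniformly in $\Lambda$,
\begin{gather}
\sum_\xi|\hat f(\xi)|\leq C\|f\|_{H^1},\qquad
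\|[\HH,b]f_x\|_2\leq C\|b_x\|_{H^1}\|f\|_2,\label{comm}\\
\|\HH f\|_\infty\leq C\log(2\Lambda)\|f\|_\infty+C\|f_x\|_2 .\label{logH}
\end{gather}
The commutator bound follows from $|\mathrm{sgn}(\xi+\eta)-\mathrm{sgn}\,\eta|\,|\eta|\leq2|\xi|$. For \eqref{logH}, split the kernel of $\HH$ at distance one.

\subsection{Local well-posedness}

\begin{proposition}\label{lwp}
Let $u(0)$ be smooth and nowhere zero. Then \eqref{eq} has a unique smooth, nowhere vanishing solution on a maximal interval $[0,T)$. If $T<\infty$, then $\|u\|_{H^3}+\|1/u\|_\infty$ is unbounded on $[0,T)$.
\end{proposition}

\begin{proof}
Let $\langle f,g\rangle=\mathrm{Re}\int f\bar g$. The derivative of $|u|^2u$ is the map $\cA q=2|u|^2q+u^2\bar q$. On $\mathbb C=\R^2$ it is a symmetric matrix with eigenvalues $|u|^2$ and $3|u|^2$. For $q$ of zero mean set $\mathcal Sq=\cA q+\nu|D|^{\alpha-1}q$, and note that $0\leq\nu|D|^{\alpha-1}\leq1$ on such functions.

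Let $\Pi$ be a sharp symmetric Fourier cutoff, and apply it to the data and the nonlinearity in \eqref{eq}. For $m\geq3$ and $q=\p_x^mu$, the Leibniz rule gives
\[
\p_x^{m+1}(|u|^2u)=\p_x(\cA q)+m\cA_xq+\mathcal R,
\]
where no factor in $\mathcal R$ has more than $m-1$ derivatives. By the Gagliardo--Nirenberg inequalities,
\begin{equation}\label{rem}
\|\mathcal R\|_2\leq C_m\|u\|_{W^{1,\infty}}\|u_x\|_{W^{1,\infty}}\|u_x\|_{H^{m-2}} .
\end{equation}
We have $iq_t=|D|\Pi\mathcal Sq+\Pi\HH(m\cA_xq+\mathcal R)$. Since $i|D|\Pi$ is skew, the quantity $E_m=\langle\mathcal Sq,q\rangle$ satisfies
\begin{equation}\label{energy}
\dot E_m=\langle\cA_tq,q\rangle-2\big\langle\mathcal Sq,\,i\Pi\HH(m\cA_xq+\mathcal R)\big\rangle .
\end{equation}
The mean of $u$ is conserved. As long as $\|u\|_{H^3}+\|1/u\|_\infty$ is bounded, so is $\|u_t\|_\infty$, and $\dot E_m\leq C_m(1+E_m)$ uniformly in $\Pi$. The case $m=3$ gives a uniform time of existence, and the other cases bound all derivatives on that interval. Compactness yields a smooth solution and the continuation criterion.

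The difference $q$ of two solutions with the same data satisfies $iq_t=|D|\mathcal Sq$, with $\cA$ averaged over the segment joining them. This average is positive definite, so Gronwall's inequality for $\langle\mathcal Sq,q\rangle$ gives uniqueness.
\end{proof}

\subsection{Growth of high derivatives}

Set
\[
A=\log|u|,\qquad c=\sqrt3\,|u|^2=(\det\cA)^{1/2}.
\]
The next estimate says that each derivative costs only the compression rate $\|c_x\|_\infty$. It is essential that $K_1$ does not depend on $m$.

\begin{proposition}\label{high}
Let $u$ be a smooth solution on $[0,t_*]$, with $t_*\leq1/\e$, such that
\[
|A|\leq M,\qquad\|u_x\|_{H^3}\leq K_0\e\leq1,\qquad\nu\leq\e .
\]
There is $K_1=K_1(M,K_0,\alpha)\geq1$ with the following property. If $m\geq3$, if $K$ is large enough in terms of $m,M,K_0,\alpha$, and if $\|\p_x^mu(0)\|_2\leq K\e$, then
\[
\|\p_x^mu(t)\|_2\leq K_1K\e\,\exp\Big(m\int_0^t\|c_x\|_\infty\,dt'\Big).
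\]
\end{proposition}

\begin{proof}
Use \eqref{energy} with $\Pi=I$. Constants may depend on $M,K_0,\alpha$, and depend on $m$ only when indicated. The equation gives $\|u_t\|_\infty\leq C\e$, so $\langle\cA_tq,q\rangle\leq C\e E_m$.

Call a term \emph{lower order} if it is bounded by $C_m\e\|u_x\|_{H^{m-2+\alpha}}\|u_x\|_{H^{m-1}}$. By \eqref{rem}, the terms containing $\mathcal R$ or $\nu|D|^{\alpha-1}q$ are lower order. By \eqref{comm}, so are all the commutators with $\HH$ that arise below. It remains to estimate $2m\langle q,\mathcal Q\HH q\rangle$, where $\mathcal Q=\cA\mathcal J\cA_x$ and $\mathcal J$ is the matrix of multiplication by $i$.

The symmetric part $\mathcal Q_s$ of $\mathcal Q$ contributes $\langle q,\mathcal Q_s\HH q\rangle=\frac12\langle q,[\mathcal Q_s,\HH]q\rangle$, which is lower order. Every symmetric $2\times2$ matrix $\mathcal T$ satisfies $\mathcal{TJT}=(\det\mathcal T)\mathcal J$. Hence the antisymmetric part of $\mathcal Q$ is
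\[
\tfrac12\p_x(\cA\mathcal J\cA)=c\,c_x\mathcal J=c_x\,\cA^{1/2}\mathcal J\cA^{1/2}.
\]
Up to a lower order term, it contributes $\langle\cA^{1/2}q,c_x\mathcal J\HH\cA^{1/2}q\rangle$, whose modulus is at most $\|c_x\|_\infty E_m$.

Let $Y^2=\e^{-2}E_m+K^2$ and $\vartheta=(1-\alpha)/(m-1)$. Interpolation gives $\|u_x\|_{H^{m-1}}\leq C_m\e Y$ and $\|u_x\|_{H^{m-2+\alpha}}\leq C_m\e Y^{1-\vartheta}$. Therefore
\[
\dot Y\leq\big(m\|c_x\|_\infty+C\e+C_mK^{-\vartheta}\e\big)Y,\qquad Y(0)\leq CK .
\]
Take $K$ so large that $C_mK^{-\vartheta}\leq1$ and integrate.
\end{proof}

\subsection{Characteristic variables}

Let $n$ be the winding number of $u$. Write $u=e^{inx/\Lambda}v$ and $v=e^{A+i\phi}$, with $\phi$ periodic. The amplitudes of the right-moving and left-moving waves are
\begin{equation}\label{RL}
R=\frac12\Big(A-\frac{\HH\phi}{\sqrt3}\Big),\qquad L=\frac12\Big(A+\frac{\HH\phi}{\sqrt3}\Big).
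\end{equation}
Thus $A=R+L$, and $\phi=\sqrt3\,\HH(R-L)$ up to a function of time. These definitions commute with translations and dilations.

With $\delta_hf=f(\cdot+h)-f$ and $\Theta(z)=e^z-1-z-z^2/2$, define
\[
\Gamma(f,g)=\frac1\pi\int_\R\frac{\delta_hf\,\delta_hg}{h^2}\,dh,\qquad
\mathcal C(f)=\frac1\pi\int_\R\frac{\Theta(\delta_hf)}{h^2}\,dh .
\]
Equation \eqref{eq} implies the exact system
\begin{equation}\label{system}
R_t+cR_x=N_+,\qquad L_t-cL_x=N_-,
\end{equation}
where, with $\zeta=3A+i\phi$ and $\mathcal M=|D+n/\Lambda|-|D|$,
\begin{align}
N_\pm&=-3c\,\Gamma(\HH R,L)\mp\HH\big(c\,\Gamma(R,L)\big)+F_\pm,\label{N}\\
F_\pm&=\frac12\mathrm{Re}\,P\mp\frac1{2\sqrt3}\HH\Big(\mathrm{Im}\,P-\frac32e^{2A}\mathcal C(2A)\Big),\nonumber\\
P&=ie^{2A}\mathcal C(\zeta)-iv^{-1}\mathcal Me^\zeta-i\nu u^{-1}|D|^\alpha u.\nonumber
\end{align}
See Appendix~\ref{app} for the derivation. The central feature of \eqref{N} is that it has no quadratic term involving $R$ twice.

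\subsection{Weak coupling between the two waves}

Fix $\kappa$ with
\[
0<2\kappa<\min(1/3,\,2-3\alpha).
\]
This is where $\alpha<2/3$ is needed. For $\e\leq1/2$ put $\lambda=\log(1/\e)$.

\begin{proposition}\label{coupling}
Let $u$ be a smooth solution on $[0,t_*]$, with $t_*\leq1/\e$, such that
\[
\tfrac12\leq\Lambda\e^3\leq2,\qquad|A|\leq M,\qquad\|u_x\|_{H^4}\leq K'\e .
\]
Then, with constants depending on $M,K',n,\alpha,\kappa$,
\begin{gather}
\|N_\pm(t)\|_\infty\lesssim\e^2\lambda^2,\qquad\|\p_xN_\pm(t)\|_{H^3}\lesssim\e^2,\label{c1}\\
\|\p_x^aR\;\p_x^bL\|_{L^1_tL^2_x}\lesssim\e^{3/2}\qquad(1\leq a,b\leq4),\label{c2}\\
\|\p_xN_\pm\|_{L^1_tH^3_x}\lesssim\e^{1+2\kappa}.\label{c3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{The remainders.} The constant $n/\Lambda$ has $L^2$ norm $O(\e^{3/2})$. Hence $\|f_x\|_{H^4}\lesssim\e$ when $f$ is any of $u^{\pm1}$, $v^{-1}$, $e^\zeta$, $c$, $A$, $\phi$, $R$, $\HH R$, $L$. For these functions and $0\leq j\leq2$,
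\begin{equation}\label{modulus}
\|\delta_h\p_x^jf\|_\infty\lesssim\omega(h):=\e\min\big(|h|,|h|^{1/2},\Lambda^{1/2}\big),
\qquad\int_\R\frac{\omega(h)^2}{h^2}dh\lesssim\e^2\lambda .
\end{equation}
Moreover, if $b$ is $c$, $v^{-1}$ or $u^{-1}$, then for any $g$
\begin{equation}\label{mult}
\|\p_x(bg)\|_{H^3}\lesssim\e\|g\|_\infty+\|g_x\|_{H^3}.
\end{equation}

For bounded $\mathrm{Re}\,z$ we have $|\Theta(z)|\lesssim|z|^2$, and $|\Theta^{(j)}(z)|\lesssim|z|^{\max(3-j,0)}$ for $j\geq1$. So each derivative of order $1$ to $4$ of $\Theta(\delta_h\zeta)$ is bounded by products of at least three differences, one of which is differentiated. Put the factor of highest order in $L^2$ and use \eqref{modulus} on two others. This gives
\[
\|\mathcal C(\zeta)\|_\infty\lesssim\e^2\lambda,\qquad\|\p_x\mathcal C(\zeta)\|_{H^3}\lesssim\e^3\lambda,
\]
and likewise for $\mathcal C(2A)$. The symbol of $\mathcal M$ is bounded by $|n|/\Lambda$, and the Fourier coefficients of $e^\zeta$ have $\ell^1$ norm $O(1+\e\Lambda^{1/2})$. Thus
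\[
\|\mathcal Me^\zeta\|_\infty\lesssim\e^{5/2},\qquad\|\p_x\mathcal Me^\zeta\|_{H^3}\lesssim\e^4 .
\]
For the dispersive term,
\[
\nu\||D|^\alpha u\|_\infty\lesssim\nu\int_\R\frac{\omega(h)\,dh}{|h|^{1+\alpha}}\lesssim\e\lambda\max(\nu,\Lambda^{-1/2})\lesssim\e^2,
\qquad\nu\||D|^\alpha u_x\|_{H^3}\lesssim\e^{4-3\alpha}.
\]
With \eqref{mult} and \eqref{logH} we obtain
\begin{equation}\label{F}
\|F_\pm\|_\infty\lesssim\e^2\lambda^2,\qquad\|\p_xF_\pm\|_{H^3}\lesssim\e^{2+2\kappa}.
\end{equation}

From now on $f$ denotes $R$ or $\HH R$. By \eqref{modulus}, $\|\Gamma(f,L)\|_\infty\lesssim\e^2\lambda$. The symbol of $\Gamma$ is $|\xi|+|\eta|-|\xi+\eta|$, and its product with $|\xi+\eta|$ is at most $2|\xi\eta|$. Hence $\|\p_x\Gamma(f,L)\|_{H^3}\lesssim\|f_x\|_{H^3}\|L_x\|_{H^3}\lesssim\e^2$. This proves \eqref{c1}.

\emph{Crossing waves.} Let $1\leq a,b\leq4$ and $h_1,h_2\in\R$. Set $p=\p_x^af(\cdot+h_1)$, $q=\p_x^bL(\cdot+h_2)$ and $c_j=c(\cdot+h_j)$. Differentiate \eqref{system} and use \eqref{c1}, together with \eqref{comm} when $f=\HH R$. Then $p_t+c_1p_x$ and $q_t-c_2q_x$ are $O(\e^2)$ in $L^2$, so
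\[
\|\p_tp^2+\p_x(c_1p^2)\|_1+\|\p_tq^2-\p_x(c_2q^2)\|_1\lesssim\e^3 .
\]
We use an interaction functional of Glimm's type \cite{Glimm}. Let $\sigma$ be the periodic sawtooth with $|\sigma|\leq1/2$ whose derivative is the Dirac mass at $0$ minus $(2\pi\Lambda)^{-1}$. Then $I=\iint\sigma(x-y)p(x)^2q(y)^2\,dx\,dy$ is $O(\e^4)$, and
\[
\dot I=\int(c_1+c_2)\,p^2q^2\,dx+O(\e^5+\e^4/\Lambda).
\]
Since $c$ is bounded below and $t_*\leq1/\e$, we get $\|pq\|_{L^2_{t,x}}\lesssim\e^2$. Therefore
\begin{equation}\label{cross}
\|pq\|_{L^1_tL^2_x}\lesssim\e^{3/2}\quad\text{uniformly in }h_1,h_2 .
\end{equation}
This contains \eqref{c2}.

\emph{The nonlocal interaction.} A derivative of order $1$ to $4$ of $\Gamma(f,L)$ is a combination of the integrals
\[
\int_\R\delta_h\p_x^af\;\delta_h\p_x^bL\;\frac{dh}{h^2},\qquad a,b\geq0,\quad1\leq a+b\leq4 .
\]
The product of differences has $L^2$ norm $O(\e^2\min(h^2,\Lambda^{1/2}))$. So the ranges $|h|\leq\e$ and $|h|\geq\Lambda$ contribute $O(\e^3)$ at each time. In the remaining range, write the difference of lower order as an integral of its derivative over an interval of length $|h|$. By \eqref{cross}, the product is $O(|h|\e^{3/2})$ in $L^1_tL^2_x$. Consequently $\|\p_x\Gamma(f,L)\|_{L^1_tH^3_x}\lesssim\e^{3/2}\lambda$. With \eqref{mult} and \eqref{F}, this proves \eqref{c3}.
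\end{proof}

\section{The cascade: wave breaking \& cusp formation}\label{sec:cascade}

\subsection{General strategy}

The slope of the velocity splits as $c_x=W+2cL_x$, where $W=2cR_x$. From \eqref{system},
\begin{equation}\label{W}
W_t+cW_x=-W^2+\mathcal E,\qquad\mathcal E=2cWL_x+2c\,\p_xN_++2W(N_++N_-).
\end{equation}
Apart from $\mathcal E$ and $L_x$, this is the equation for the slope of a Burgers solution. We seek a class of states that is reproduced by a fixed amount of steepening followed by a dilation. This is a discrete renormalization in the spirit of Ref.~\cite{BKL}.

Given $B\geq2$, put $r=B^{-2}$. We call a real function $w$ on $\T_\Lambda$ a \emph{profile} if
\begin{equation}\label{profile}
\begin{gathered}
\|w\|_{H^3}\leq B,\qquad w(0)=-1,\qquad w'(0)=0,\qquad w''(0)=2,\\
1+w(a)\geq r^2/4\quad\text{for }r\leq|a|\leq\pi\Lambda .
\end{gathered}
\end{equation}
For $|a|\leq r$ we then have $|w''-2|\leq B|a|^{1/2}\leq1$, and so $a^2/2\leq1+w\leq3a^2/2$. In particular $w\geq-1$ everywhere.

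Under the Burgers flow with initial slope $w$, the Jacobian at time $s$ is $1+sw$ and the slope along characteristics is $w/(1+sw)$. The following lemma describes this slope at time $1-\tau$, on the length scale $\tau^{3/2}$.

\begin{lemma}\label{burgers}
Let $B$ exceed an absolute constant, and let $\tau$ be small enough in terms of $B$. For any profile $w$, with $J=1+(1-\tau)w$,
\begin{equation}\label{b1}
\sum_{m=0}^3\int_{\T_\Lambda}\Big|\Big(\frac{\tau^{3/2}}J\p_a\Big)^m\frac{\tau w}J\Big|^2\frac{J\,da}{\tau^{3/2}}\leq(B-1)^2 .
\end{equation}
Moreover, for $|a|\leq\pi\Lambda$,
\begin{equation}\label{b2}
\tau^{-3/2}\Big|\int_0^aJ\Big|\leq0.95\,r\ \text{ if }|a|\leq0.9\,r\sqrt\tau,\qquad
1+\frac{\tau w}J\geq\frac{r^2}3\ \text{ otherwise}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\tau\leq1/10$ and $\tau^{1/4}B\leq1$. Set $a=\sqrt\tau\,b$ and $j(b)=J/\tau=1+(1-\tau)(1+w)/\tau$. In the region $|a|\leq r$,
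\[
1+0.45\,b^2\leq j\leq1+1.5\,b^2,\qquad|j'|\leq3|b|,\qquad|j''|\leq3,\qquad\|j'''\|_{L^2(db)}\leq\tau^{1/4}B\leq1 .
\]
The vector field in \eqref{b1} is $j^{-1}\p_b$, the measure is $j\,db$, and
\[
\frac{\tau w}J=\frac wj=\frac{\tau-1/j}{1-\tau}.
\]
Applying $j^{-1}\p_b$ to $1/j$ once, twice and three times gives
\[
-\frac{j'}{j^3},\qquad-\frac{j''}{j^4}+\frac{3j'^2}{j^5},\qquad-\frac{j'''}{j^5}+\frac{10j'j''}{j^6}-\frac{15j'^3}{j^7}.
\]
Since also $|w|\leq1$ there, this region contributes at most an absolute constant to \eqref{b1}. Where $|a|\geq r$ we have $J\geq r^2/5$, and the contribution is at most $C(B)\tau^{1/2}$. This proves \eqref{b1}.

The first bound in \eqref{b2} follows from $j\leq1+1.5\,b^2$ and $r\leq1/4$. If $|b|\geq0.9\,r$, then $j-1\geq0.36\,r^2$ in both regions. Hence $1+w/j\geq1-1/j\geq r^2/3$.
\end{proof}

We now fix the absolute constants. Choose a real $g\in C_c^\infty(\R)$ such that $g'$ attains its minimum $-1$ only at $0$, with $g'''(0)=2$. Take $B$ so large that Lemma~\ref{burgers} applies and
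\begin{equation}\label{g}
\|g'\|_{H^3}\leq B-1,\qquad1+g'(x)\geq r^2/3\quad\text{for }|x|\geq0.9\,r .
\end{equation}
Then take $\tau\leq4^{-6}$ as in the lemma, with $\log(1/\tau)\geq4(B+1)$.

\subsection{One step of the cascade}

Given $k$ and $K$, a smooth nowhere vanishing function $u$ on $\T_\Lambda$ is called \emph{$\e$-admissible} if
\begin{equation}\label{adm}
W/\e\text{ is a profile},\qquad\|L_x\|_{H^3}\leq\e^{1+\kappa},\qquad\|u_x\|_2\leq K\e,\qquad\|\p_x^ku\|_2\leq K\e .
\end{equation}
We also impose two side conditions, whose slow drift will be summed later:
\begin{equation}\label{side}
\|R\|_\infty+\|L\|_\infty\leq M-1,\qquad\tfrac12\leq\Lambda\e^3\leq2 .
\end{equation}

\begin{proposition}\label{step}
Given $M$, there is $k\geq5$ such that the following holds for every large enough $K$, every winding number $n$, and all $\e$ small enough in terms of these. Let $u(0)$ satisfy \eqref{adm} and \eqref{side}. Then the solution exists up to $t_1=(1-\tau)/\e$, and there are $x_1$ and
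\begin{equation}\label{scales}
\ell=\tau^{3/2}\big(1+O(\e^{\kappa/4})\big),\qquad\e^+=\tau^{1/2}\e\big(1+O(\e^{\kappa/4})\big)
\end{equation}
such that $u^+(y)=u(t_1,x_1+\ell y)$ is $\e^+$-admissible on $\T_{\Lambda/\ell}$. On $[0,t_1]$, the conclusions of Proposition~\ref{coupling} hold, $\|R\|_\infty+\|L\|_\infty$ increases by at most $O(\e\lambda^2)$, and
\begin{equation}\label{low}
\|u_x\|_{H^3}\leq K_0\e,\qquad\min_xc_x=-\frac\e{1-\e t}+O(\e^{1+\kappa}),
\end{equation}
where $K_0$ depends only on $M$.
\end{proposition}

\begin{proof}
The constants $K_0$, $K_1$ and $k$ are determined below, in this order, and do not depend on $K$. We take $K\geq K_0$, large enough for Proposition~\ref{high} with $m=k$. Suppose that the solution exists on $[0,t_*]\subset[0,t_1]$ and satisfies
\begin{equation}\label{boot}
|A|\leq M,\qquad\|u_x\|_2+\|\p_x^ku\|_2\leq3K_1\tau^{-5k/4}K\e .
\end{equation}
Both inequalities are strict at $t=0$. By interpolation, Proposition~\ref{coupling} applies. Implicit constants may depend on everything except $\e$.

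\emph{Amplitudes.} Integrate \eqref{system} along characteristics and use \eqref{c1}. Then $\|R\|_\infty+\|L\|_\infty$ increases by at most $O(\e\lambda^2)$, so $|A|\leq M-1/2$.

\emph{The left-moving wave.} The $H^3$ energy estimate for $L_x$ gives
\[
\frac d{dt}\|L_x\|_{H^3}\lesssim\sum_{a+b\leq3}\|\p_x^ac_x\,\p_x^bL_x\|_2+\|\p_xN_-\|_{H^3}.
\]
Here $\p_x^ac_x=2c\,\p_x^a(R_x+L_x)+O(\e^2)$ pointwise. By \eqref{c2} and \eqref{c3},
\[
\|L_x(t)\|_{H^3}\leq\e^{1+\kappa}+C\e^{1+2\kappa}+C\int_0^t\|L_x\|_{H^3}^2\,dt' .
\]
A continuity argument yields
\begin{equation}\label{Lsmall}
\|L_x(t)\|_{H^3}\leq2\e^{1+\kappa}.
\end{equation}

\emph{The right-moving wave.} Let $X_t=c(t,X)$ with $X(0,a)=a$. Since $c_x$ is $O(1)$ in $L^1_tW^{3,\infty}_x$, composition with $X$ is uniformly bounded on $H^3$. Put $s=\e t$, $w=W(0)/\e$ and $V=\e^{-1}W(t,X)$. Proposition~\ref{coupling} gives $\|\mathcal E\|_{L^1_tH^3_x}\lesssim\e^{1+2\kappa}$. By \eqref{W} and \eqref{Lsmall},
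\[
\p_sV=-V^2+e_1,\qquad\p_s\log X_a=V+e_2,\qquad\|e_1\|_{L^1_sH^3_a}+\|e_2\|_{L^1_sH^3_a}\lesssim\e^\kappa .
\]
Both $V$ and $w/(1+sw)$ are bounded in the algebra $H^3$, because of \eqref{boot} and $1+sw\geq\tau$. Gronwall's inequality gives
\begin{equation}\label{close}
\Big\|V-\frac w{1+sw}\Big\|_{H^3}+\|X_a-(1+sw)\|_{H^3}\lesssim\e^\kappa .
\end{equation}
Since $\p_x=X_a^{-1}\p_a$, for small $\e$ the norm $\|W\|_{H^3}/\e$ is bounded in terms of $B$ and $\tau$ alone. Now $R_x=W/2c$ and
\[
u_x=u\big(in/\Lambda+R_x+L_x+i\sqrt3\,\HH(R_x-L_x)\big).
\]
Terms in which a derivative falls on the factor $u$ or $1/c$ are $O(\e^2)$. Hence $\|u_x\|_{H^3}\leq K_0\e$ with $K_0=K_0(M)$. The second statement in \eqref{low} follows from \eqref{Lsmall} and \eqref{close}. As $\|w\|_\infty\leq B$, the same estimates give
\[
\int_0^{t_*}\|c_x\|_\infty\,dt\leq\log(1/\tau)+B+1\leq\frac54\log(1/\tau).
\]

\emph{High derivatives.} Let $K_1$ be the constant of Proposition~\ref{high}. For $m=k$, that proposition yields
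\begin{equation}\label{top}
\|\p_x^mu(t)\|_2\leq K_1\tau^{-5m/4}K\e .
\end{equation}
Thus \eqref{boot} is strictly improved. By continuity and Proposition~\ref{lwp}, the solution exists on $[0,t_1]$ and all the estimates hold there.

\emph{Dilation.} At time $t_1$, let $x_1=X(t_1,a_1)$ be a minimum point of $W$, with $|a_1|\leq\pi\Lambda$, and set
\begin{equation}\label{normalize}
\ell^2=\frac{2|W(x_1)|}{W_{xx}(x_1)},\qquad\e^+=\ell\,|W(x_1)|.
\end{equation}
With $J$ as in Lemma~\ref{burgers}, the function $w/J$ is bounded in $C^{2,1/2}$. It has second derivative $2/\tau^2$ at $0$, and $w/J+1/\tau\gtrsim\min(a^2,1)$. By \eqref{close}, we find $a_1=O(\e^{\kappa/2})$ and
\[
W(x_1)=-\e\tau^{-1}\big(1+O(\e^\kappa)\big),\qquad
W_{xx}(x_1)=\e\frac{V_{aa}}{X_a^2}(a_1)=2\e\tau^{-4}\big(1+O(\e^{\kappa/4})\big).
\]
So \eqref{normalize} is well defined and \eqref{scales} holds.

The normalized slope of $u^+$ is
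\[
w^+(y)=\frac{V(a)}{|V(a_1)|},\qquad y=\frac1\ell\int_{a_1}^aX_a .
\]
By \eqref{normalize}, it satisfies the three conditions at the origin in \eqref{profile}. By \eqref{close} and \eqref{scales}, $\|w^+\|_{H^3}^2$ differs from the left side of \eqref{b1} by $o(1)$ as $\e\to0$. By \eqref{b2}, every $a$ satisfies either $|y|\leq0.95\,r+o(1)$ or $1+w^+\geq r^2/3-o(1)$. Thus $w^+$ is a profile.

Since $\kappa<1/6$ and $\tau\leq4^{-6}$,
\[
\|L^+_y\|_{H^3}\leq2\ell^{1/2}\e^{1+\kappa}\leq3\tau^{1/6}(\e^+)^{1+\kappa}\leq(\e^+)^{1+\kappa},
\qquad\|u^+_y\|_2\leq\ell^{1/2}K_0\e\leq K\e^+ .
\]
Finally, $\ell\leq2\tau^{3/2}$, $\e\leq2\tau^{-1/2}\e^+$ and $2\tau^{1/4}\leq1/4$. So \eqref{top} gives
\begin{equation}\label{topnew}
\|\p_y^mu^+\|_2=\ell^{m-1/2}\|\p_x^mu(t_1)\|_2\leq2K_1\tau^{-5/4}\,4^{-m}K\e^+ .
\end{equation}
It suffices to have chosen $k\geq5$ with $2K_1\tau^{-5/4}4^{-k}\leq1$.
\end{proof}

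\subsection{Initial data that break}

Let $u_*$ be smooth and nowhere zero on $\T$, with zero mean. Such functions are dense among the smooth functions of zero mean. Indeed, $u+ze^{ix}$ has no zero when $z$ lies off the curve $-e^{-ix}u(x)$, which has measure zero in $\mathbb C$.

Define $R_*,L_*$ from $u_*$ by \eqref{RL}. Put $M=\|R_*\|_\infty+\|L_*\|_\infty+3$ and $c_*=\sqrt3|u_*(0)|^2$, and take $k$ from Proposition~\ref{step}. For $\Lambda=\e^{-3}$ large, regard $g$ as a function on $\T_\Lambda$ and set
\[
u_\e(x)=u_*(x/\Lambda)\exp\Big(\frac\e{2c_*}\big(g+i\sqrt3\,\HH g\big)(x)\Big).
\]
The difference $u_\e-u_*(\cdot/\Lambda)$ is $O(\e)$ in every $H^m(\T_\Lambda)$. In particular, the mean $\mu_\e$ of $u_\e$ is $O(\e\Lambda^{-1/2})=O(\e^{5/2})$. Let $\mathcal U_\e$ be the set of smooth functions $u$ of zero mean such that
\[
\|u-u_\e\|_\infty+\|\p_x(u-u_\e)\|_{H^{k-1}}<\e^2 .
\]
This set is open and contains $u_\e-\mu_\e$ for small $\e$. On the original circle,
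\begin{equation}\label{dense}
\|u_\e(\Lambda\,\cdot)-\mu_\e-u_*\|_{H^\rho(\T)}\lesssim\e\Lambda^{\rho-1/2}=\e^{5/2-3\rho}\longrightarrow0
\qquad(0\leq\rho<5/6).
\end{equation}

By \eqref{RL}, the exponential factor changes $R$ by $\e g/2c_*$ and leaves $L$ unchanged, up to small constants. So every $u\in\mathcal U_\e$ has the winding number of $u_*$ and satisfies
\[
\|W-\e g'\|_{H^3}+\|L_x\|_{H^3}\lesssim\e^{3/2},\qquad
\|u_x\|_2+\|\p_x^ku\|_2\lesssim\e,\qquad\|R\|_\infty+\|L\|_\infty\leq M-2,
\]
with constants depending on $u_*$ and $k$. Fix $K$ large compared with these constants. Translate a minimum point of $W$ to the origin and dilate according to \eqref{normalize}. The translation is $o(1)$ and the dilation factor is $1+o(1)$. By \eqref{g}, the result is $\e_0$-admissible on $\T_{\Lambda_0}$, with $\e_0=\e(1+o(1))$ and $\Lambda_0\e_0^3=1+o(1)$.

We now iterate Proposition~\ref{step}, obtaining parameters $\e_j$ and $\Lambda_j$. By \eqref{scales},
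\[
\e_{j+1}\leq\e_j/2,\qquad\Lambda_{j+1}\e_{j+1}^3=\Lambda_j\e_j^3\big(1+O(\e_j^{\kappa/4})\big).
\]
The total drift of both quantities in \eqref{side} tends to zero with $\e$. For small $\e$ the side conditions therefore persist, and the iteration never stops.

In the original variables, step $j$ occupies an interval $[T_j,T_{j+1}]$ of length $(1-\tau)/(\e_j\Lambda_j)\leq2\e_j^2$. Hence $T_j$ increases to a time $T\leq3\e_0^2$, which is less than $\delta$ for small $\e$.

Let $\mathcal U$ be the set of $\psi$ such that $(|D|^{1/2}\psi)(\e^3\,\cdot)\in\mathcal U_\e$ for some $u_*$ and some $\e$ that is small enough in the above sense. It is open, and by \eqref{dense} it is dense in $H^s$ for $s<4/3$. It remains to verify (i)--(iii) in Theorem~\ref{main}. From here on, constants may depend on the solution.

\subsection{Blow-up of the slope and of Sobolev norms}

We have $|A|\leq M$ on $[0,T)$. By \eqref{scales}, the ratio $\e_{j+1}\Lambda_{j+1}/(\e_j\Lambda_j)$ tends to $1/\tau$. Summing the durations of the steps gives $T-T_j=(1+o(1))/(\e_j\Lambda_j)$. For $t\in[T_j,T_{j+1}]$, put $s_j=\e_j\Lambda_j(t-T_j)\in[0,1-\tau]$. Then, by \eqref{low},
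\[
T-t=\frac{1-s_j+o(1)}{\e_j\Lambda_j}\asymp\e_j^2,\qquad
\min_xc_x=-\e_j\Lambda_j\,\frac{1+o(1)}{1-s_j}.
\]
Since $c=\sqrt3|u|^2$, this proves (i). In particular, $T$ is the lifespan.

For (ii), work in the variables of step $j$. The derivation of \eqref{top} and \eqref{topnew} uses only Proposition~\ref{high} and the low-order bounds already established. It therefore applies to every $m\geq k$, with $K$ replaced by a large constant depending on $m$ and on the data. By induction on $j$ and interpolation, $\|u\|_{\dot H^\rho}\leq C_\rho\e_j$ for all $\rho\geq1$.

Conversely, \eqref{low} gives
\[
\e_j^2\lesssim\|u_x\|_\infty^2\lesssim\|u_x\|_2\|u_{xx}\|_2 ,
\]
so $\|u\|_{\dot H^2}\gtrsim\e_j$. Interpolate $\dot H^2$ between $\dot H^\rho$ and either $\dot H^1$ or $\dot H^3$. This yields $\|u\|_{\dot H^\rho}\gtrsim\e_j$ for all $\rho\geq1$. Back in the original variables,
\[
\|u(t)\|_{\dot H^\rho}\asymp\e_j\Lambda_j^{\rho-1/2}\asymp(T-t)^{5/4-3\rho/2}.
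\]
Taking $\rho=s-1/2$ proves (ii).

\subsection{The cusp in position space}

Let $[f]$ denote the H\"older seminorm of order $1/3$, so that $[f]\lesssim\|f\|_\infty^{1/3}\|f_x\|_2^{2/3}$. In the variables of step $j$, \eqref{c1} and \eqref{c3} give $\int[N_\pm]\,dt\lesssim\e_j^{1+\kappa}$, and \eqref{low} gives $\int\|c_x\|_2\,dt\lesssim1$. Returning to the original variables and summing over the steps,
\begin{equation}\label{tail}
\int_{T_j}^T[N_\pm]\,dt\lesssim\e_j^\kappa,\qquad\int_{T_j}^T\|c_x\|_2\,dt\lesssim\Lambda_j^{-1/2}.
\end{equation}

The distance $d$ between two characteristics of the same family satisfies $|\dot d|\leq\|c_x\|_2\,d^{1/2}$. By \eqref{tail}, if $d\leq1/\Lambda_j$ at one time in $[T_j,T)$, then $d\lesssim1/\Lambda_j$ on the whole interval. For such a pair of right-moving characteristics, the difference of the values of $R$ changes by
\begin{equation}\label{change}
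O(\e_j^\kappa\Lambda_j^{-1/3})=O(\e_j^{1+\kappa})
\end{equation}
on $[T_j,T)$. The same holds for $L$ and left-moving characteristics.

Let $t\in[T_i,T_{i+1}]$, and consider two points at distance $d$. If $d\leq1/\Lambda_i$, the Lipschitz bound from \eqref{low} shows that the increments of $R$ and $L$ are $O(\e_i\Lambda_id)=O(d^{1/3})$. If $d\geq1/\Lambda_0$, we use the boundedness of $R$ and $L$. Otherwise $1/\Lambda_{j+1}\leq d\leq1/\Lambda_j$ for some $j<i$, and we follow the characteristics back to $T_j$. There the increments are $O(\e_j)$ by \eqref{low}. By \eqref{change}, they are $O(\e_j)=O(d^{1/3})$ at time $t$.

Thus $R$ and $L$ are bounded in $C^{1/3}$. Since $\HH$ is bounded on $C^\theta(\T)$ for $0<\theta<1$, the function $u$ is bounded in $C^{1/3}$ too. The equation bounds $u_t$ in $H^{-1}$. Hence $u(t)$ converges in $C^{1/4}$ to a limit $u(T)$, and $R(t)$ converges uniformly to the corresponding $R(T)$.

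Finally, take the two right-moving characteristics that start at time $T_j$ from the points $\pm r$, in the variables of step $j$. Between these points $W\leq-\e_j/2$, so the values of $R$ differ by at least a fixed multiple of $\e_j$. By \eqref{change}, this is still true at time $T$ when $j$ is large. The distance between the two characteristics is then $O(\e_j^3)$. So $R(T)$, and therefore $u(T)$, belongs to no $C^\theta$ with $\theta>1/3$. This proves (iii) and completes the proof of Theorem~\ref{main}. \qed

\section{Discussion and Conclusions}

We have shown that the positivity of the Hamiltonian does not protect the MMT model from singularities. For $\beta=2$ and deep-water dispersion, an open set of smooth waves breaks in finite time. The singularity needs no growth of the amplitude. It forms on a nonzero background, which separates the two directions of propagation and leaves each wave with the self-interaction of the Burgers equation.

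The theorem is limited to $\beta=2$. For other positive values of $\beta$, short waves on a nonzero background remain dispersive at leading order, and our argument does not apply. In particular, it decides neither the regularity of the model with $\alpha=1/2$ and $\beta=0$ nor the nature of the events observed in Ref.~\cite{PZ} for $\beta=3$.

Several questions also remain at $\beta=2$. Does breaking occur for $2/3\leq\alpha<1$ through flatter, unstable profiles, as in Ref.~\cite{OP}? Does it occur for decaying data on the line, where the velocity $c$ degenerates at infinity? Can the solution be continued past $T$, and does it then dissipate energy as a shock does? The last question bears directly on the spectra measured in simulations with small dissipation.

\appendix

\section{Details on the derivation of the system \eqref{system}}\label{app}

For smooth periodic functions,
\[
|D|f=-\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\delta_hf}{h^2}\,dh .
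\]
As in the pointwise identities of C\'ordoba and C\'ordoba \cite{CC}, this gives
\begin{equation}\label{chain}
\Gamma(f,g)=f|D|g+g|D|f-|D|(fg),\qquad e^{-f}|D|e^f=|D|f-\tfrac12\Gamma(f,f)-\mathcal C(f).
\end{equation}
The symbol $|\xi|+|\eta|-|\xi+\eta|$ of $\Gamma$ vanishes unless $\xi\eta<0$. Therefore
\begin{equation}\label{null}
\Gamma(\HH f,g)=-\Gamma(f,\HH g),\qquad\Gamma(f,\HH f)=0,\qquad\Gamma(\HH f,\HH f)=\Gamma(f,f).
\end{equation}

Since $|u|^2u=e^{inx/\Lambda}e^\zeta$, dividing \eqref{eq} by $iu$ and using \eqref{chain} yields
\[
\p_t(A+i\phi)=-ie^{2A}\big(|D|\zeta-\tfrac12\Gamma(\zeta,\zeta)\big)+P .
\]
Take real and imaginary parts. In the imaginary part, eliminate $e^{2A}|D|A$ by applying \eqref{chain} to $f=2A$. The result is
\begin{align*}
A_t&=e^{2A}\big(|D|\phi-3\Gamma(A,\phi)\big)+\mathrm{Re}\,P,\\
\phi_t&=-\tfrac32|D|e^{2A}+\tfrac12e^{2A}\big(3\Gamma(A,A)-\Gamma(\phi,\phi)\big)+\mathrm{Im}\,P-\tfrac32e^{2A}\mathcal C(2A).
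\end{align*}
Insert $A=R+L$ and $\phi=\sqrt3\,\HH(R-L)+\mathrm{const}$. By \eqref{null}, the self-interactions cancel:
\[
\Gamma(A,\phi)=2\sqrt3\,\Gamma(\HH R,L),\qquad3\Gamma(A,A)-\Gamma(\phi,\phi)=12\,\Gamma(R,L).
\]
We also have $|D|\phi=-\sqrt3\,(R-L)_x$ and $\HH|D|=-\p_x$. Applying $-\HH/\sqrt3$ to the equation for $\phi$, we arrive at
\begin{align*}
(R+L)_t+c\,(R-L)_x&=-6c\,\Gamma(\HH R,L)+F_++F_-,\\
(R-L)_t+c\,(R+L)_x&=-2\HH\big(c\,\Gamma(R,L)\big)+F_+-F_- .
\end{align*}
Half the sum and half the difference of these equations are \eqref{system}.

\begin{thebibliography}{99}\small

\bibitem{MMT} A.~J.~Majda, D.~W.~McLaughlin and E.~G.~Tabak, \emph{A one-dimensional model for dispersive wave turbulence}, J. Nonlinear Sci. \textbf{7} (1997) 9.

\bibitem{ZDP} V.~Zakharov, F.~Dias and A.~Pushkarev, \emph{One-dimensional wave turbulence}, Phys. Rep. \textbf{398} (2004) 1.

\bibitem{PPW1} M.~Panthee, J.~Patterson and Y.~Wang, \emph{On the well-posedness of the initial value problem for the MMT model}, arXiv:2601.07771.

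\bibitem{PPW2} M.~Panthee, J.~Patterson and Y.~Wang, \emph{Unconditional well-posedness for the MMT equation on the torus}, arXiv:2606.28290.

\bibitem{Lu} H.~L\"u, \emph{The wave kinetic theory for quasilinear MMT equation}, arXiv:2608.22710.

\bibitem{CMMT} D.~Cai, A.~J.~Majda, D.~W.~McLaughlin and E.~G.~Tabak, \emph{Dispersive wave turbulence in one dimension}, Physica D \textbf{152--153} (2001) 551.

\bibitem{ZGPD} V.~E.~Zakharov, P.~Guyenne, A.~N.~Pushkarev and F.~Dias, \emph{Wave turbulence in one-dimensional models}, Physica D \textbf{152--153} (2001) 573.

\bibitem{RB} B.~Rumpf and L.~Biven, \emph{Weak turbulence and collapses in the Majda--McLaughlin--Tabak equation: fluxes in wavenumber and in amplitude space}, arXiv:nlin/0503005.

\bibitem{RNZ} B.~Rumpf, A.~C.~Newell and V.~E.~Zakharov, \emph{Turbulent transfer of energy by radiating pulses}, Phys. Rev. Lett. \textbf{103} (2009) 074502.

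\bibitem{CDO} S.~Chibbaro, F.~De~Lillo and M.~Onorato, \emph{Weak versus strong wave turbulence in the MMT model}, arXiv:1609.01636.

\bibitem{PZ} A.~Pushkarev and V.~E.~Zakharov, \emph{Quasibreathers in MMT model}, arXiv:1212.1012.

\bibitem{Lax} P.~D.~Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. \textbf{5} (1964) 611.

\bibitem{CCG} A.~Castro, D.~C\'ordoba and F.~Gancedo, \emph{Singularity formation in a surface wave model}, arXiv:1004.3975.

\bibitem{Hur} V.~M.~Hur, \emph{Wave breaking in the Whitham equation}, Adv. Math. \textbf{317} (2017) 410.

\bibitem{SW} J.-C.~Saut and Y.~Wang, \emph{The wave breaking for Whitham-type equations revisited}, arXiv:2006.03803.

\bibitem{Yang} R.~Yang, \emph{Shock formation for the Burgers--Hilbert equation}, arXiv:2006.05568.

\bibitem{OP} S.-J.~Oh and F.~Pasqualotto, \emph{Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, arXiv:2107.07172.

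\bibitem{CGM} C.~Collot, T.-E.~Ghoul and N.~Masmoudi, \emph{Singularity formation for Burgers equation with transverse viscosity}, arXiv:1803.07826.

\bibitem{BSV} T.~Buckmaster, S.~Shkoller and V.~Vicol, \emph{Formation of shocks for 2D isentropic compressible Euler}, Comm. Pure Appl. Math. \textbf{75} (2022) 2069.

\bibitem{Glimm} J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965) 697.

\bibitem{BKL} J.~Bricmont, A.~Kupiainen and G.~Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. \textbf{47} (1994) 893.

\bibitem{CC} A.~C\'ordoba and D.~C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. \textbf{249} (2004) 511.

\end{thebibliography}

\end{document}
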